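\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\title{Smoothing of globally $F$-split Fano 3-folds}
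\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a characteristic $p$ analog of Namikawa's smoothing theorem: a globally $F$-split Fano 3-fold with isolated complete intersection singularities admits a smoothing if $p\ge5$, and in every characteristic if its anticanonical divisor is very ample. The proof rests on a formula for the Cartier operator on the local cohomology of the cotangent sheaf. We also answer a question of Sato and Takagi by showing that Kodaira vanishing fails for a thickening of a smooth toric 3-fold in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study a singular Fano variety is to deform it to a smooth one. For complex 3-folds this is made possible by the following theorem, whose nodal case goes back to Friedman \cite{Fr}.

\begin{thm}[Namikawa \cite{Na}]\label{namikawa}
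Let $X$ be a complex Fano 3-fold with Gorenstein terminal singularities.
\begin{enumerate}
\item[\textup{(1)}] $X$ has unobstructed deformations.
\item[\textup{(2)}] $X$ admits a smoothing.
\end{enumerate}
\end{thm}

See \cite{FL}, \cite{Te} for generalizations in characteristic zero. This paper concerns the analog of (2) for globally $F$-split Fano 3-folds in characteristic $p>0$. We allow arbitrary isolated complete intersection singularities, a class that contains the Gorenstein terminal ones by \cite{Ta1}.

Sato and Takagi \cite[Theorem 1.3]{ST} proved the analog of (1) under the assumption that $|-iK_X|$ is base point free and defines a generically \'etale map onto its image for some $1\le i\le p$. Kawakami \cite[Corollary F]{Kaw} has removed this assumption. As for (2), Sato and Takagi obtained a smoothing under the same assumption when all singularities are ordinary double points. They did so by proving $H^2(X,T_X)=0$ with the help of a small resolution.

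There are two difficulties in going beyond ordinary double points. First, small resolutions need not exist, and $H^2(X,T_X)$ can be nonzero even over $\mathbb C$. Namikawa's argument uses the Hodge theory of a log resolution instead (cf.~\cite{NS}), but global $F$-splitting does not pass to resolutions. Second, a family with smooth total space may have no smooth fiber, as the family $x_1x_2+x_3^2+x_4^p=t$ shows for odd $p$. Our main result overcomes both.

\begin{thm}[Theorem \ref{smoothing}]\label{main}
Let $X$ be a globally $F$-split Fano 3-fold with isolated complete intersection singularities over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item[\textup{(1)}] If $p\ge5$, then $X$ admits a smoothing.
\item[\textup{(2)}] If $p=2$ or $3$, then $X$ admits a smoothing provided that $-K_X$ is very ample or that $X$ has only ordinary double points.
\end{enumerate}
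\end{thm}

Thus $X$ is a degeneration of smooth Fano 3-folds of the same characteristic, and these have been classified (see \cite{Ta2}). We do not know whether the extra hypothesis in (2) is necessary.

The first difficulty is resolved by the following local-to-global theorem, which is valid in all characteristics. Here $T^1_x$ is the module of first order deformations of the germ $(X,x)$.

\begin{thm}[Theorem \ref{local-global}]\label{lg intro}
Let $X$ be a globally $F$-split projective 3-fold with isolated complete intersection singularities, and let $\sL$ be an ample line bundle on $X$. Then the natural map
\[
\Ext^1(\Omega_X,\omega_X\otimes\sL)\longrightarrow\bigoplus_{x\in\operatorname{Sing}X}T^1_x/\m_xT^1_x
\]
is surjective.
\end{thm}

Dually, this is an Akizuki--Nakano type vanishing for those classes in $H^1(X_{\mathrm{sm}},\Omega_X\otimes\sL^{-1})$ whose poles at the singular points are mild. As in \cite{Ha} and \cite{ST}, we use the Cartier operator to replace $\sL$ by $\sL^p$. The new point is to control the poles during this process. We do this by an explicit formula (Proposition \ref{formula}) in the spirit of Fedder \cite{Fe}. It involves the power series that occurs in Zdanowicz's criteria for lifting modulo $p^2$ \cite{Zd}. The action of the Cartier operator on local cohomology of differential forms has been studied by Kawakami and Witaszek \cite{KW}.

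The same formula gives surjectivity onto $T^1_x/\m_x^2T^1_x$, except at one type of singular point, which we call cuspidal. This resolves the second difficulty: such a surjectivity prevents a singular point from moving inseparably, and cuspidal points cannot move inseparably when $p\ge5$.

Finally, we consider the other application of Akizuki--Nakano vanishing in \cite{ST}. Let $X_t\subseteq\PP^N$ be the subscheme defined by the $t$-th power of the ideal sheaf of a subvariety $X$. In characteristic zero, Kodaira vanishing holds on every $X_t$ when $X$ is smooth \cite{BBLSZ}. Sato and Takagi proved a version for globally $F$-regular 3-folds when $t\le p$ or the normal bundle splits, and asked whether this restriction can be dropped \cite[Question 5.7]{ST}. The answer is no, and their bound on $t$ is sharp.

\begin{thm}[Theorem \ref{thickening}]
Let $X\subseteq\PP^8$ be the blow-up of $\PP^3$ at a point, embedded by the quadrics through that point. Then $H^2(X_{p+1},\sO_{X_{p+1}}(-1))\ne0$ in every characteristic $p>0$.
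\end{thm}

\begin{notation}
We work over an algebraically closed field $k$ of characteristic $p>0$, and $F$ denotes the absolute Frobenius morphism. A Fano 3-fold is a normal projective 3-fold $X$ such that $-K_X$ is an ample Cartier divisor. A \emph{smoothing} of $X$ is a flat projective family over a smooth curve that has $X$ as one fiber and whose other fibers are smooth. We write $U$ for the smooth locus of $X$ and $\Sigma$ for its complement.
\end{notation}

\section{Preliminaries}

\subsection{Globally $F$-split varieties}
A variety $X$ is \emph{globally $F$-split} if $\sO_X\to F_*\sO_X$ has an $\sO_X$-linear retraction. We need two vanishing theorems.

\begin{prop}[{\cite[Theorems 1.2.8 and 1.2.9]{BK}}]\label{kodaira}
Let $\sL$ be an ample line bundle on a Cohen--Macaulay globally $F$-split projective variety $X$. Then $H^i(X,\sL)=0$ for $i>0$, and $H^i(X,\sL^{-1})=0$ for $i<\dim X$.
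\end{prop}

\begin{thm}[{\cite[Theorem E (1)]{Kaw}}]\label{kawakami}
Let $\sL$ be an ample line bundle on a normal globally $F$-split projective variety $X$ of dimension $d\ge2$. Then $H^0(U,\Omega_U^{d-1}\otimes\sL^{-1})=0$.
\end{thm}

The following lemma is well known.

\begin{lem}\label{open}
Let $\pi:\sX\to M$ be a flat projective family of Gorenstein Fano 3-folds over a variety $M$. If a closed fiber $X$ is globally $F$-split, then so are all nearby closed fibers.
\end{lem}

\begin{proof}
By Serre duality, a closed fiber $Y$ is globally $F$-split if and only if the Frobenius map $H^3(Y,\omega_Y)\to H^3(Y,\omega_Y^p)$ is nonzero. These maps are the fibers of a $p$-linear map $R^3\pi_*\omega_{\sX/M}\to R^3\pi_*\omega_{\sX/M}^p$. Both sheaves are locally free near the given point, since $H^2(X,\omega_X)=H^2(X,\omega_X^p)=0$ by Proposition \ref{kodaira}. Nonvanishing is therefore an open condition there.
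\end{proof}

\subsection{The Cartier operator}
Put $B=F_*\sO_X/\sO_X$. On $U$, the differential $d$ identifies $B$ with the sheaf of exact 1-forms. Let $Z\subseteq F_*\Omega_U$ be the sheaf of closed 1-forms and $B^2\subseteq F_*\Omega^2_U$ the sheaf of exact 2-forms. With $C$ denoting the Cartier operator, there are exact sequences
\begin{gather}
0\longrightarrow B|_U\longrightarrow Z\xrightarrow{\ C\ }\Omega_U\longrightarrow0,\label{cartier1}\\
0\longrightarrow Z\longrightarrow F_*\Omega_U\longrightarrow B^2\longrightarrow0.\label{cartier2}
\end{gather}
Recall that $C(a^pg^{p-1}dg)=a\,dg$. Since $F$ is finite, both $F_*$ and K\"ahler differentials commute with completion. Hence the same sequences are available on the punctured spectrum of the completed local ring at an isolated singular point.

\subsection{Isolated complete intersection singularities}\label{setting}
Let $X$ be a projective 3-fold with isolated complete intersection singularities; in particular, $X$ is normal. For $x\in\Sigma$, choose a presentation
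\[
R=\widehat{\sO}_{X,x}=P/I,\qquad P=k[[x_1,\dots,x_n]],\qquad I=(f_1,\dots,f_c)\subseteq\m^2,
\]
where $n=c+3$ and $\m=(x_1,\dots,x_n)$. Set $f=f_1\cdots f_c$ and $V=\Spec R\setminus\{\m\}$. We identify $H^i(V,-)$ with $H^{i+1}_\m(-)$ for $i\ge1$.

Let $H=H^n_\m(P)$. It has a basis consisting of the monomials $x_1^{-a_1}\cdots x_n^{-a_n}$ with all $a_i\ge1$, and a Frobenius map $h\mapsto h^p$. For an ideal $J=(f_1^{e_1},\dots,f_c^{e_c})$, the \v Cech and Koszul complexes give
\[
H^3_\m(P/J)\cong\Tor_c^P(P/J,H)=(0:_HJ).
\]
By comparing Koszul complexes, one obtains the following standard rules.
\begin{enumerate}
\item[(a)] The Frobenius map $P/I\to P/I^{[p]}$ induces $h\mapsto h^p$, where $I^{[p]}=(f_1^p,\dots,f_c^p)$.
\item[(b)] If $e_j\ge e'_j$ for all $j$, the surjection $P/(f_j^{e_j})_j\to P/(f_j^{e'_j})_j$ induces multiplication by $\prod_jf_j^{e_j-e'_j}$.
\item[(c)] For $J_j=(f_1,\dots,f_j^2,\dots,f_c)$, the map $P/I\to P/J_j$ given by multiplication by $f_j$ induces the inclusion $(0:_HI)\subseteq(0:_HJ_j)$.
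\end{enumerate}
In particular, $E:=H^3_\m(R)=(0:_HI)$ is the injective hull of $k$ over $R$, and Frobenius acts on it by $F(\gamma)=f^{p-1}\gamma^p$.

The conormal sequence $0\to I/I^2\to\Omega_P\otimes R\to\Omega_R\to0$ is a free resolution. Thus $\Omega_R$ has depth $2$, the module $T^1_x=\Ext^1_R(\Omega_R,R)$ is the cokernel of the Jacobian matrix $R^n\to R^c$, and the connecting map identifies
\begin{equation}\label{H2}
H^2_x(\Omega_X)=\Bigl\{\eta=(\eta_1,\dots,\eta_c)\in E^c\Bigm|\sum_j\frac{\partial f_j}{\partial x_i}\eta_j=0\text{ for all }i\Bigr\}=\Hom_R(T^1_x,E).
\end{equation}

Given a line bundle $\sL$, we trivialize $\sL$ and $\omega_X$ near each $x\in\Sigma$, and use the induced trivializations of their powers. We then have restriction maps
\[
\res_x:H^1(U,\Omega_U\otimes\sL^{-1})\to H^2_x(\Omega_X),\qquad\Ext^1(\Omega_X,\omega_X\otimes\sL)\to T^1_x.
\]

\begin{lem}\label{duality}
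\begin{enumerate}
\item[\textup{(1)}] Fix an integer $r_x\ge0$ for each $x\in\Sigma$. Suppose that $\xi=0$ is the only class in $H^1(U,\Omega_U\otimes\sL^{-1})$ with $\m_x^{r_x}\res_x\xi=0$ for all $x$. Then $\Ext^2(\Omega_X,\omega_X\otimes\sL)=0$, and
\[
\Ext^1(\Omega_X,\omega_X\otimes\sL)\longrightarrow\bigoplus_{x\in\Sigma}T^1_x/\m_x^{r_x}T^1_x
\]
is surjective.
\item[\textup{(2)}] If $\sL$ is ample, then $H^1(U,\Omega_U\otimes\sL^{-m})=0$ for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Omega_X$ has depth $2$ along $\Sigma$, we have an exact sequence
\[
0\to H^1(X,\Omega_X\otimes\sL^{-1})\to H^1(U,\Omega_U\otimes\sL^{-1})\to\bigoplus_xH^2_x(\Omega_X)\xrightarrow{\ \alpha\ }H^2(X,\Omega_X\otimes\sL^{-1}).
\]
The first term is Serre dual to $\Ext^2(\Omega_X,\omega_X\otimes\sL)$. By the compatibility of local duality with Serre duality, $\alpha$ is the transpose of $\Ext^1(\Omega_X,\omega_X\otimes\sL)\to\bigoplus_xT^1_x$. The dual of $T^1_x/\m_x^{r}T^1_x$ is the submodule of $H^2_x(\Omega_X)$ annihilated by $\m_x^r$. This proves (1).

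For large $m$, Serre vanishing gives
\[
\Ext^i(\Omega_X,\omega_X\otimes\sL^m)=H^0(X,\mathcal{E}xt^i(\Omega_X,\omega_X)\otimes\sL^m).
\]
Hence, with $\sL^m$ in place of $\sL$, the first term of the sequence vanishes and $\alpha$ is bijective. This proves (2).
\end{proof}

\section{The Cartier operator on local cohomology}\label{local section}

We keep the notation of \S\ref{setting} and assume that $X$ is globally $F$-split. Define a $p$-linear map
\[
\zeta:\Omega_P\longrightarrow\Omega_P,\qquad\zeta\Bigl(\sum_ia_i\,dx_i\Bigr)=\sum_ia_i^px_i^{p-1}dx_i.
\]
Its values are closed forms, and $C\circ\zeta=\mathrm{id}$. The closed form $\zeta(df_j)-f_j^{p-1}df_j$ is killed by $C$, so we can write
\begin{equation}\label{delta}
\zeta(df_j)=f_j^{p-1}df_j+d\delta_j
\end{equation}
for a unique $\delta_j\in P$ none of whose monomials is a $p$-th power. For $\eta\in H^2_x(\Omega_X)$, set
\[
h(\eta)=\sum_j\delta_j\eta_j^p\in(0:_HI^{[p]}),\qquad\theta(\eta)=f^{p-1}h(\eta)\in E.
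\]

\begin{prop}\label{formula}
Let $\eta\in H^2_x(\Omega_X)=H^1(V,\Omega_V)$.
\begin{enumerate}
\item[\textup{(1)}] The connecting map $H^1(V,\Omega_V)\to H^2(V,B)=E/F(E)$ of \eqref{cartier1} sends $\eta$ to the class of $\theta(\eta)$.
\item[\textup{(2)}] Suppose that $\theta(\eta)=F(\gamma)$ with $\gamma\in E$. Then $\eta$ has a unique preimage in $H^1(V,Z)$ under $C$. The inclusion $Z\subseteq F_*\Omega_V$ sends this preimage to the element $\eta'\in H^2_x(\Omega_X)$ given by
\[
\eta'_j=\frac{f^{p-1}}{f_j}\bigl(h(\eta)-\gamma^p\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $V'$ be the punctured spectrum of $P/I^2$. The differential induces a map $d:\sO_{V'}\to\Omega_P|_V$ that extends the conormal map, and taking $p$-th powers gives a map $\sO_V\to\sO_{V'}$. The map $\zeta$ descends to $\Omega_P|_V$. Since $f_j^{p-1}$ vanishes on $V$, equation \eqref{delta} shows that
\[
\zeta(u\,df_j)=d(u^p\delta_j)
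\]
for every local section $u$ of $\sO_V$.

We use \v Cech cochains on an affine covering of $V$, with coboundary $\partial$. Lift a cocycle representing $\eta$ to a 1-cochain $a$ with values in $\Omega_P|_V$. Then $\partial a=\sum_ju_j\,df_j$, where $u_j$ is a 2-cocycle representing $\eta_j$. Therefore
\[
\partial\zeta(a)=d\Theta,\qquad\Theta:=\sum_ju_j^p\delta_j,
\]
and $\Theta$ is a 2-cocycle with values in $\sO_{V'}$. By rule (a), its class is the image of $h(\eta)\in H^3_\m(P/I^{[p]})$. By rule (b), its class modulo $I$ is $\theta(\eta)$. The image of $\zeta(a)$ in $\Omega_V$ is a cochain of closed forms, and $C$ maps it to the given cocycle. This proves (1).

In the situation of (2), let $v$ be a 2-cocycle representing $\gamma$. Then $\Theta-v^p$ is a coboundary modulo $I$. So there are a 1-cochain $b$ with values in $\sO_{V'}$ and 2-cocycles $u'_j$ with values in $\sO_V$ such that
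\begin{equation}\label{cocycle}
\Theta-v^p-\partial b=\sum_ju'_jf_j.
\end{equation}
The cochain $a'=\zeta(a)-db$ satisfies $\partial a'=\sum_ju'_j\,df_j$. Its image in $\Omega_V$ is thus a cocycle of closed forms. This cocycle represents a preimage of $\eta$, and its class in $H^1(V,\Omega_V)$ has components $\eta'_j=[u'_j]$. Now reduce \eqref{cocycle} modulo $J_j$, which contains $I^2$. By rules (a) and (b), the left-hand side has class $(f^{p-1}/f_j)(h(\eta)-\gamma^p)$. By rule (c), the right-hand side has class $\eta'_j$.

Finally, $B$ is a direct summand of $F_*\sO_X$ and hence has depth $3$ at $x$. So $H^1(V,B)=0$, and the preimage is unique.
\end{proof}

\begin{defn}
A submodule $N\subseteq H^2_x(\Omega_X)$ is \emph{Cartier stable} if, for some presentation of $R$, every $\eta\in N$ satisfies $\theta(\eta)=0$ and $\eta'\in N$. Here $\eta'$ is formed with $\gamma=0$.
\end{defn}

We construct such submodules by means of weights. Give $x_1,\dots,x_n$ positive integer weights with sum $s$. For $g\in P$, let $\ord g$ be the least weight of a monomial of $g$. For $0\ne h\in H$, let $\|h\|\ge0$ be the largest weight of a monomial $\mu\in P$ with $\mu h\ne0$, and put $\|0\|=-\infty$. In terms of the monomial basis of $H$, one sees that
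\begin{equation}\label{norm}
\begin{gathered}
\|h+h'\|\le\max\{\|h\|,\|h'\|\},\qquad\|gh\|\le\|h\|-\ord g,\\
\|h^p\|=p\|h\|+(p-1)s.
\end{gathered}
\end{equation}
For $\eta\in H^2_x(\Omega_X)$, put $\|\eta\|=\max_j\|\eta_j\|$.

Suppose that $\ord f_j\ge d$ for all $j$. If $dx_i$ is given the weight of $x_i$, then all terms of $\zeta(df_j)$ and of $f_j^{p-1}df_j$ have weight at least $pd$. Since no monomial of $\delta_j$ is a $p$-th power, \eqref{delta} gives $\ord\delta_j\ge pd$. Consequently,
\begin{equation}\label{h bound}
\|h(\eta)\|\le p\|\eta\|+(p-1)s-pd.
\end{equation}

\begin{lem}\label{weights}
Suppose that $\ord f_j\ge d$ for all $j$. If $b<d$ and $b+s\le(c+1)d$, then $\{\eta\in H^2_x(\Omega_X)\mid\|\eta\|\le b\}$ is Cartier stable.
\end{lem}

\begin{proof}
Let $\|\eta\|\le b$. By \eqref{norm} and \eqref{h bound},
\begin{align*}
\bigl\|(f^{p-1}/f_j)h(\eta)\bigr\|&\le pb+(p-1)s-pd-(c(p-1)-1)d\\
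&=b+(p-1)\bigl(b+s-(c+1)d\bigr)\le b.
\end{align*}
Multiplying by $f_j$, we get $\|\theta(\eta)\|\le b-d<0$, so $\theta(\eta)=0$. The displayed inequality then says that $\|\eta'\|\le b$.
\end{proof}

When $c=1$, a linear change of coordinates brings the quadratic part of $f$ to one of
\[
x_1x_2+x_3x_4,\qquad x_1x_2+x_3^2,\qquad x_1x_2,\qquad x_1^2,\qquad0.
\]
This list is valid also for $p=2$. The first case is that of an ordinary double point.

\begin{defn}
The point $x$ is \emph{cuspidal} if $c=1$, the quadratic part of $f$ is $x_1x_2+x_3^2$ in suitable coordinates, and either $p=2$ or the coefficient of $x_4^3$ in $f$ is nonzero.
\end{defn}

For odd $p$, the $x_4$-axis is the radical of the quadratic part, so the last condition does not depend on the choices made.

\begin{prop}\label{stable}
\begin{enumerate}
\item[\textup{(1)}] The socle of $H^2_x(\Omega_X)$ is Cartier stable.
\item[\textup{(2)}] If $x$ is not cuspidal, then some Cartier stable submodule contains every element of $H^2_x(\Omega_X)$ annihilated by $\m^2$.
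\end{enumerate}
\end{prop}

\begin{proof}
First give all variables weight $1$ and take $d=2$. Then $s=c+3$, and Lemma \ref{weights} applies for $b\le\min\{1,c-1\}$. This proves (1), and it proves (2) when $c\ge2$.

Let $c=1$. By \eqref{H2}, the elements annihilated by $\m^2$ are
\begin{equation}\label{second socle}
\eta=\frac{1}{x_1x_2x_3x_4}\Bigl(a_0+\sum_{i=1}^4\frac{a_i}{x_i}\Bigr),
\end{equation}
where $(a_1,\dots,a_4)$ lies in the kernel of the Hessian matrix of $f$ at the origin. At an ordinary double point this kernel is zero, and (2) follows from (1). In the remaining cases, we apply Lemma \ref{weights} with the following data.
\[
\begin{array}{c|c|c|c|c}
\text{quadratic part of }f&\text{condition on }\eta&\text{weights}&d&b\\\hline
x_1x_2+x_3^2&a_1=a_2=a_3=0&(2,2,2,1)&4&1\\
x_1x_2&a_1=a_2=0&(3,3,2,2)&6&2\\
x_1^2\text{ or }0&\text{none}&(3,2,2,2)&6&3
\end{array}
\]
In the first row, $p$ is odd and $x_4^3$ does not occur in $f$, because $x$ is not cuspidal. In each row we therefore have $\ord f\ge d$, $\|\eta\|\le b<d$ and $b+s=2d$.
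\end{proof}

\section{A local-to-global theorem for globally \texorpdfstring{$F$}{F}-split 3-folds}

In this section, $X$ is a globally $F$-split projective 3-fold with isolated complete intersection singularities. The following lemma is the inductive step of the argument.

\begin{lem}\label{step}
Let $\sL$ be an ample line bundle, let $\xi\in H^1(U,\Omega_U\otimes\sL^{-1})$ be nonzero, and put $\eta_x=\res_x\xi$. Suppose that $\theta(\eta_x)$ lies in the image of Frobenius for every $x\in\Sigma$. Then there is a nonzero class $\xi'\in H^1(U,\Omega_U\otimes\sL^{-p})$ with $\res_x\xi'=\eta'_x$ for every $x$.
\end{lem}

\begin{proof}
The group $H^2(X,B\otimes\sL^{-1})$ is a direct summand of $H^2(X,\sL^{-p})$, which vanishes by Proposition \ref{kodaira}. Hence
\[
H^2(U,B\otimes\sL^{-1})\longrightarrow\bigoplus_{x\in\Sigma}H^3_x(B)
\]
is injective. By Proposition \ref{formula} (1), this map kills the image of $\xi$ under the connecting map of \eqref{cartier1}. Thus $\xi=C(\widetilde\xi)$ for some $\widetilde\xi\in H^1(U,Z\otimes\sL^{-1})$, which is necessarily nonzero.

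Let $\xi'$ be the image of $\widetilde\xi$ in $H^1(U,F_*\Omega_U\otimes\sL^{-1})=H^1(U,\Omega_U\otimes\sL^{-p})$. By Theorem \ref{kawakami},
\[
H^0(U,B^2\otimes\sL^{-1})\subseteq H^0(U,\Omega^2_U\otimes\sL^{-p})=0,
\]
so \eqref{cartier2} shows that $\xi'\ne0$. The equality $\res_x\xi'=\eta'_x$ follows from Proposition \ref{formula} (2).
\end{proof}

\begin{thm}\label{local-global}
Let $\sL$ be an ample line bundle on $X$. For $x\in\Sigma$, put $r_x=1$ if $x$ is cuspidal and $r_x=2$ otherwise. Then the map
\[
\Ext^1(\Omega_X,\omega_X\otimes\sL)\longrightarrow\bigoplus_{x\in\Sigma}T^1_x/\m_x^{r_x}T^1_x
\]
is surjective, and $\Ext^2(\Omega_X,\omega_X\otimes\sL)=0$.
\end{thm}

The vanishing of $\Ext^2$ is due to Kawakami \cite[Theorem E (3)]{Kaw}.

\begin{proof}
Suppose that a nonzero $\xi\in H^1(U,\Omega_U\otimes\sL^{-1})$ satisfies $\m_x^{r_x}\res_x\xi=0$ for all $x$. By Proposition \ref{stable}, each $\res_x\xi$ lies in a Cartier stable submodule $N_x$. Applying Lemma \ref{step} repeatedly, we obtain for every $e\ge0$ a nonzero class in $H^1(U,\Omega_U\otimes\sL^{-p^e})$ whose restriction at each $x$ lies in $N_x$. This contradicts Lemma \ref{duality} (2). Both assertions now follow from Lemma \ref{duality} (1).
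\end{proof}

In characteristics $2$ and $3$ we need $r_x=2$ at cuspidal points too. There the poles may grow during the induction, and we compensate for this by using jets of anticanonical sections.

\begin{prop}\label{small p}
Suppose that $p=2$ or $3$ and that $\sL=\omega_X^{-1}$ is very ample. Then $\Ext^1(\Omega_X,\sO_X)\to T^1_x/\m_x^2T^1_x$ is surjective for every cuspidal point $x$.
\end{prop}

\begin{proof}
Choose coordinates in which the quadratic part of $f$ is $x_1x_2+x_3^2$, and use the weights $(3,3,3,2)$. Then $s=11$, $\ord f=6$, and the part of $f$ of weight $6$ is $f_0=x_1x_2+x_3^2+ax_4^3$ for some $a\in k$. Put $\varepsilon=2$ if $p=2$ and $\varepsilon=1$ if $p=3$. For a power $q$ of $p$, consider the following statement.
\begin{enumerate}
\item[$(*)_q$] There is a nonzero $\xi\in H^1(U,\Omega_U\otimes\sL^{-q})$ such that $\|\res_x\xi\|\le\varepsilon q+1$ and $\res_y\xi=0$ for all $y\ne x$.
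\end{enumerate}
If the proposition fails, then $(*)_1$ holds, by Lemma \ref{duality} (1) and \eqref{second socle}. By Lemma \ref{duality} (2), it suffices to show that $(*)_q$ implies $(*)_Q$, where $Q=pq$.

Let $\xi$ be as in $(*)_q$, and put $\eta=\res_x\xi$ and $\theta=\theta(\eta)$. By \eqref{norm} and \eqref{h bound},
\begin{equation}\label{cusp bound}
\|h(\eta)\|\le\varepsilon Q+6p-11,\qquad\|\theta\|\le\varepsilon Q-5.
\end{equation}
Fix a splitting $\sigma:F_*\sO_X\to\sO_X$ and put $\gamma=\sigma(\theta)\in E$. We claim that $\theta=F(\gamma)$.

For a monomial $\mu$ we have $\mu\gamma=\sigma(\mu^p\theta)$, so $p\|\gamma\|\le\|\theta\|$. Moreover, $\|F(\gamma)\|\le p\|\gamma\|+5(p-1)$ by \eqref{norm}. If $p=2$, then $\|\gamma\|\le2q-3$ and $\|F(\gamma)\|\le2Q-1$. If $p=3$, then $\|\gamma\|\le q-2$; so either $\gamma=0$, or $q\ge3$ and $\|F(\gamma)\|\le Q+4<2Q$. In all cases $\|\theta-F(\gamma)\|<2Q$. Since every variable has weight at least $2$, the element $\theta-F(\gamma)$ is annihilated by $\m^Q$.

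By Proposition \ref{formula} (1), there is a class in $H^2(U,B\otimes\sL^{-q})$ that restricts to the class of $\theta$ at $x$ and to zero at the other singular points. Hence $\theta$ maps to zero in $H^3(X,B\otimes\sL^{-q})$. The endomorphism $\mathrm{id}-F\circ\sigma$ of $F_*\sO_X$ factors through $B$, so $\theta-F(\gamma)$ maps to zero in $H^3(X,\sL^{-Q})$. On elements annihilated by $\m^Q$, the map $H^3_x(\sL^{-Q})\to H^3(X,\sL^{-Q})$ is the transpose of
\[
H^0(X,\sL^{Q-1})\longrightarrow\sO_{X,x}/\m_x^Q,
\]
which is surjective because $\sL$ is very ample. This proves the claim.

Next we show that
\begin{equation}\label{gamma bound}
\|\gamma^p\|\le\|\theta\|+6(p-1)\le\varepsilon Q+6p-11.
\end{equation}
We may assume that $\gamma\ne0$. Let $\gamma_0$ be the weighted homogeneous component of $\gamma$ with $\|\gamma_0\|=\|\gamma\|$. Choose a monomial $\mu$ such that $\mu\gamma_0$ is a nonzero scalar multiple of $(x_1x_2x_3x_4)^{-1}$. Since $(x_1x_2)^{p-1}$ occurs in $f_0^{p-1}$, we have $\mu^pf_0^{p-1}\gamma_0^p\ne0$. Thus $f_0^{p-1}\gamma_0^p$ is a nonzero homogeneous component of $f^{p-1}\gamma^p=\theta$, and $\|f_0^{p-1}\gamma_0^p\|=\|\gamma^p\|-6(p-1)$. This gives \eqref{gamma bound}.

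By \eqref{cusp bound} and \eqref{gamma bound}, the element $\eta'=f^{p-2}(h(\eta)-\gamma^p)$ satisfies
\[
\|\eta'\|\le\varepsilon Q+6p-11-6(p-2)=\varepsilon Q+1.
\]
Lemma \ref{step} now yields $(*)_Q$.
\end{proof}

\section{Smoothings of globally \texorpdfstring{$F$}{F}-split Fano 3-folds}

We first describe the Kodaira--Spencer map of a family that has no smooth member. No separability assumption is made on its singular locus.

\begin{lem}\label{moving}
Let $\sX\to M$ be a flat projective family of 3-folds with isolated complete intersection singularities over a smooth variety $M$. Suppose that every closed fiber is singular. Then there are a closed point $m\in M$ and a singular point $x\in\sX_m$ such that the Kodaira--Spencer map
\[
\kappa:T_mM\longrightarrow T^1_x/\m_x^2T^1_x
\]
is not surjective, and such that $\kappa=0$ if $p\ge5$ and $x$ is cuspidal.
\end{lem}

\begin{proof}
The non-smooth locus of $\sX\to M$ is finite and surjective over $M$. Let $S$ be an irreducible component of it that dominates $M$, with its reduced structure. Then $\dim S=\dim M$. Let $n=c+3$ be the embedding dimension of the fiber at a general closed point of $S$. Near such a point, $\sX$ is cut out by equations $G_1,\dots,G_c$ in a scheme \'etale over $\mathbb A^n\times M$. Writing $x_1,\dots,x_n$ for the coordinates on $\mathbb A^n$, all the functions $G_j$ and $\partial G_j/\partial x_i$ vanish on $S$ there.

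In this neighborhood, choose a smooth closed point $x$ of $S$. If $c=1$, we also require that the matrix $(\partial^2G_1/\partial x_i\partial x_l)$ have constant rank on $S$ near $x$. Let $m$ be the image of $x$, center the coordinates at $x$, and let $f_j\in\m^2$ be the restriction of $G_j$ to the fiber over $m$. For $\tau\in T_mM$, let $g_j$ be the restriction to this fiber of the derivative of $G_j$ along $\tau$. Then $\kappa(\tau)$ is the class of $(g_1,\dots,g_c)$.

Let $(v,\tau)\in T_xS\subseteq k^n\oplus T_mM$. Differentiating the equations $G_j=\partial G_j/\partial x_i=0$ along this vector, we find
\begin{equation}\label{tangent}
g_j+\sum_iv_i\frac{\partial f_j}{\partial x_i}\in\m^2\qquad(1\le j\le c).
\end{equation}
In particular, $\kappa$ vanishes on the image of $T_xS\to T_mM$. By \eqref{tangent}, the kernel of the latter map is contained in
\[
K=\Bigl\{v\in k^n\Bigm|\sum_iv_i\frac{\partial f_j}{\partial x_i}\in\m^2\text{ for all }j\Bigr\}.
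\]
Since $\dim T_xS=\dim T_mM$, it follows that $\operatorname{rank}\kappa\le\dim K$. On the other hand, $T^1_x/\m_x^2T^1_x$ is the quotient of $(P/\m^2)^c$ by a subspace isomorphic to $k^n/K$. Its dimension is
\[
c(n+1)-n+\dim K>\dim K,
\]
so $\kappa$ is not surjective.

Suppose now that $p\ge5$ and $x$ is cuspidal. After a linear change of coordinates, the quadratic part of $f_1$ is $x_1x_2+x_3^2$, and $x_4^3$ has a nonzero coefficient $a$. Then $K$ is spanned by $\partial/\partial x_4$. The determinant $\Delta=\det(\partial^2G_1/\partial x_i\partial x_l)$ vanishes on $S$ near $x$, by the choice of $x$, while $(\partial\Delta/\partial x_4)(x)=-12a\ne0$. So $\partial/\partial x_4$ is not tangent to $S$. Hence $T_xS\to T_mM$ is bijective, and $\kappa=0$.
\end{proof}

\begin{thm}\label{smoothing}
Let $X$ be a globally $F$-split Fano 3-fold with isolated complete intersection singularities. Then $X$ admits a smoothing in each of the following cases:
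\begin{enumerate}
\item[\textup{(i)}] $p\ge5$;
\item[\textup{(ii)}] $-K_X$ is very ample;
\item[\textup{(iii)}] $X$ has only ordinary double points.
\end{enumerate}
\end{thm}

\begin{proof}
Embed $X$ in $\PP^N$, with normal bundle $\mathcal N$. By Proposition \ref{kodaira} and Serre duality, $H^1(X,\sO_X(1))=H^2(X,\sO_X)=0$. The Euler sequence then gives $H^1(X,T_{\PP^N}|_X)=0$. Also, $\Ext^2(\Omega_X,\sO_X)=0$ by Theorem \ref{local-global}. Applying $\Hom(-,\sO_X)$ to the conormal sequence, we see that $H^1(X,\mathcal N)=0$ and that
\begin{equation}\label{versal}
H^0(X,\mathcal N)\longrightarrow\Ext^1(\Omega_X,\sO_X)
\end{equation}
is surjective. In particular, the Hilbert scheme of $\PP^N$ is smooth at $[X]$.

Let $\sX\to M$ be the universal family over a smooth connected open neighborhood $M$ of $[X]$. After shrinking $M$, all closed fibers are Fano 3-folds with isolated complete intersection singularities, and they are globally $F$-split by Lemma \ref{open}. Condition (ii) is open because $H^1(X,\omega_X^{-1})=0$, and condition (iii) is open because it expresses the nondegeneracy of a Hessian. We may therefore assume that every closed fiber satisfies the hypotheses of the theorem. Then \eqref{versal} shows that $T_mM\to\Ext^1(\Omega_{\sX_m},\sO_{\sX_m})$ is surjective for every closed point $m\in M$.

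Suppose that every closed fiber is singular, and take $m$, $x$ and $\kappa$ as in Lemma \ref{moving}. Since $\kappa$ is not surjective, Theorem \ref{local-global} for $\sL=\omega_{\sX_m}^{-1}$ shows that $x$ is cuspidal. This excludes case (iii). The same theorem gives $\kappa\ne0$, so $p\le3$ by Lemma \ref{moving}. We are thus in case (ii), and Proposition \ref{small p} says that $\kappa$ is surjective. This is a contradiction.

Hence the smooth fibers are parametrized by a dense open subset of $M$. Take an irreducible curve in $M$ through $[X]$ that meets this subset. Pulling $\sX$ back to its normalization and deleting finitely many fibers, we obtain a smoothing of $X$.
\end{proof}

Theorem \ref{local-global} also has a consequence in mixed characteristic, with no restriction on $p$.

\begin{cor}
Let $X$ be a globally $F$-split Fano 3-fold with isolated hypersurface singularities. Then $X$ is the closed fiber of a regular scheme that is flat and projective over $W(k)$.
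\end{cor}

\begin{proof}
Since $\Ext^2(\Omega_X,\sO_X)=0$, every lifting of $X$ over $W_i(k)$ extends to $W_{i+1}(k)$. The liftings over $W_2(k)$ form a torsor under $\Ext^1(\Omega_X,\sO_X)$. At $x\in\Sigma$, such a lifting is defined by a power series whose constant term is $pa_x$ for some $a_x\in k$. An element of $\Ext^1(\Omega_X,\sO_X)$ changes $a_x$ by its image in $T^1_x/\m_xT^1_x=k$. By Theorem \ref{local-global}, we can arrange that $a_x\ne0$ for all $x\in\Sigma$.

Extend this lifting to a formal lifting over $W(k)$. It is algebraizable, because the relative anticanonical sheaf lifts an ample line bundle. At each $x\in\Sigma$, the local equation does not lie in $(p,x_1,\dots,x_4)^2$. The resulting scheme is thus regular at all its closed points, and hence regular.
\end{proof}

\begin{rem}
Theorem \ref{smoothing} gives a proof of Theorem \ref{namikawa} (2) by reduction modulo $p$; the nodal case was obtained in this way in \cite{ST}. Indeed, a general reduction of $X\subseteq\PP^N_{\mathbb C}$ is globally $F$-split by \cite[Theorem 1.2]{SS}, and it has isolated hypersurface singularities. The Hilbert scheme over $\mathbb Z$ is smooth at this reduction, since $H^1(\mathcal N)=0$. The unique irreducible component through it contains $[X]$, and by Theorem \ref{smoothing} its general point parametrizes a smooth variety.
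\end{rem}

\begin{ques}
Does Theorem \ref{smoothing} hold for $p=2,3$ without (ii) or (iii)? Does it hold without global $F$-splitting?
\end{ques}

\section{Failure of Kodaira vanishing for thickenings}

Let $X\subseteq\PP^N$ be a smooth subvariety with ideal sheaf $\mathcal I$ and conormal bundle $\sC=\mathcal I/\mathcal I^2$. Let $X_t$ be the subscheme defined by $\mathcal I^t$. We write $S^t$ and $D_t$ for symmetric and divided powers, so that $\mathcal I^t/\mathcal I^{t+1}\cong S^t\sC$.

\begin{prop}[{\cite[Theorem 1.2 (1) and Proposition 5.2]{ST}}]\label{divided}
If $X$ is a smooth globally $F$-regular 3-fold, then $H^i(X,D_t\sC(-\ell))=0$ for all $i<3$, $t\ge0$ and $\ell\ge1$.
\end{prop}

This applies to smooth projective toric 3-folds. For $t<p$ we have $S^t\sC\cong D_t\sC$. We show that the difference between the two in degree $p$ does contribute to cohomology.

\begin{thm}\label{thickening}
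Let $X$ be the blow-up of $\PP^3$ at a point $o$, with exceptional divisor $D$, and let $A$ be the pullback of a plane. Embed $X$ in $\PP^8$ by $|2A-D|$. Then
\[
\dim_kH^2(X_{p+1},\sO_{X_{p+1}}(-1))\ge\binom{p+1}{3}.
\]
\end{thm}

\begin{proof}
We construct injections
\[
H^1(X,(F^*\Omega_X)(-1))\hookrightarrow H^2(X,(F^*\sC)(-1))\hookrightarrow H^2(X,S^p\sC(-1))\hookrightarrow H^2(X_{p+1},\sO(-1)).
\]
The Frobenius pullback of the Euler sequence and Proposition \ref{kodaira} give $H^1(X,(F^*\Omega_{\PP^8}|_X)(-1))=0$. The first injection therefore comes from the Frobenius pullback of the conormal sequence.

For the second, we use the standard exact sequence
\[
0\longrightarrow F^*\sC\longrightarrow S^p\sC\longrightarrow D_p\sC\longrightarrow F^*\sC\longrightarrow0.
\]
Let $\mathcal G$ be the image of the middle map. The sheaf $(F^*\sC)(-1)$ has no nonzero sections, being a subsheaf of $\sO_X(-p-1)^{\oplus9}$. Together with Proposition \ref{divided}, this gives $H^1(X,\mathcal G(-1))=0$, and the second injection follows.

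The sheaf $\sO_{X_p}(-1)$ has a filtration with quotients $D_t\sC(-1)$ for $0\le t<p$. Thus $H^1(X_p,\sO(-1))=0$ by Proposition \ref{divided}, which gives the third injection.

It remains to estimate the first group. The Euler sequence of the toric variety $X$ is
\[
0\longrightarrow\Omega_X\longrightarrow\sO_X(-D)\oplus\sO_X(-A)\oplus\sO_X(D-A)^{\oplus3}\longrightarrow\sO_X^{\oplus2}\longrightarrow0.
\]
Pull it back by $F$ and twist by $\sO_X(-1)$. As $H^0$ and $H^1$ of $\sO_X(-1)$ vanish, $H^1(X,(F^*\Omega_X)(-1))$ has a direct summand
\[
H^1(X,\sO_X(-2A-(p-1)D))\cong H^1(\PP^3,\m_o^{p-1}(-2))\cong\sO_{\PP^3,o}/\m_o^{p-1},
\]
whose dimension is $\binom{p+1}{3}$.
\end{proof}

\begin{rem}
There is no such example in degree $1$ when $X$ is smooth, rational and globally $F$-split of dimension at least $2$. To see this, put $\mathcal V=\sO_X(-1)^{\oplus(N+1)}$. The bundle $\mathcal V/\sC$ is an extension of $\sO_X$ by $\Omega_X$. So on a free rational curve, both $\sC$ and $\mathcal V/\sC$ are sums of line bundles of nonpositive degree. The quotient $S^t\mathcal V/S^t\sC$ is filtered by the bundles $S^{t-j}\sC\otimes S^j(\mathcal V/\sC)$, and hence its negative twists have no sections. Since $H^1(X,S^t\mathcal V(-\ell))=0$, we get $H^1(X,S^t\sC(-\ell))=0$ for all $t\ge0$ and $\ell\ge1$. Thus Kodaira vanishing holds on all thickenings of a smooth rational globally $F$-split surface.
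\end{rem}

\begin{thebibliography}{BBLSZ}

\bibitem[BBLSZ]{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh and W.~Zhang, \emph{Stabilization of the cohomology of thickenings}, Amer. J. Math. \textbf{141} (2019), 531--561.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. \textbf{231}, Birkh\"auser, 2005.

\bibitem[Fe]{Fe} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Fr]{Fr} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986), 671--689.

\bibitem[FL]{FL} R.~Friedman and R.~Laza, \emph{Deformations of singular Fano and Calabi--Yau varieties}, J. Differential Geom. (2025).

\bibitem[Ha]{Ha} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998), 981--996.

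\bibitem[Kaw]{Kaw} T.~Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

\bibitem[KW]{KW} T.~Kawakami and J.~Witaszek, \emph{Higher $F$-injective singularities}, preprint, 2024.

\bibitem[Na]{Na} Y.~Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. \textbf{6} (1997), 307--324.

\bibitem[NS]{NS} Y.~Namikawa and J.~H.~M.~Steenbrink, \emph{Global smoothing of Calabi--Yau threefolds}, Invent. Math. \textbf{122} (1995), 403--419.

\bibitem[ST]{ST} K.~Sato and S.~Takagi, \emph{Weak Akizuki--Nakano vanishing theorem for globally $F$-split 3-folds}, arXiv:1912.12074.

\bibitem[SS]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[Ta1]{Ta1} H.~Tanaka, \emph{Elliptic singularities and threefold flops in positive characteristic}, arXiv:2308.08118.

\bibitem[Ta2]{Ta2} H.~Tanaka, \emph{105 families of Fano threefolds in positive characteristic}, arXiv:2609.27942.

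\bibitem[Te]{Te} A.~Tenie, \emph{Global smoothing of singular Fano and Calabi--Yau varieties}, arXiv:2602.07615.

\bibitem[Zd]{Zd} M.~Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. IMRN (2018), no.~14, 4513--4577.

\end{thebibliography}

\end{document}
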